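# Long Tails of Eigenstates and Local Spectral Density of States at Arbitrary Coupling: The Three-Orbital Schematic Shell Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tails of the local spectral density of states (LDOS) and of eigenfunctions (EFs) are studied for the three-orbital Lipkin-Meshkov-Glick model with a large number $\Omega$ of particles. For any perturbation strength, the LDOS above the classical energy shell is proved to decay as $\exp[-2\Omega S_E+o(\Omega)]$ up to the top of the spectrum. Here $S_E$ is a tunnelling action determined by the classical Hamiltonian, whether its motion is regular or chaotic. The same action gives the left tail of the averaged EFs, and both tails of the LDOS of bipartite Bose-Hubbard models. For weak perturbation it reduces to the known $\xi\ln\xi$ law and fixes the constant in that law. Finally, under a nondegeneracy condition, the exact exponent is obtained in a finite interval below the shell, where the tunnelling amplitudes have different signs.

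## I. Introduction

The LDOS, or strength function, is the distribution of an unperturbed state over the exact energies. Its central part has a classical counterpart, which is supported in a finite energy shell and has been compared with quantum data in several chaotic models [1–3]. The tails outside the shell are of quantum origin, and much less is known about them.

The tails were first studied for band random matrices [4,5]. For a dynamical system, the three-orbital Lipkin-Meshkov-Glick (LMG) model [6], Wang, Izrailev and Casati [1] kept the dominant chain of transitions and found, for weak perturbation,

$$w\propto\exp\Big\{-2\xi\ln\frac{\Delta E}{e\,v}\Big\}.\tag{1}$$

Here $\Delta E$ is the distance from the unperturbed energy, $\xi$ is the number of largest steps needed to cover it, and $v$ is an average matrix element of such a step. For stronger perturbation many chains interfere. In that case Ref. [1] used a fit with an adjustable parameter and left the analytical form open.

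Later work has given partial answers. Wang and Wang [7] identified the region where the generalized Brillouin-Wigner expansion of Ref. [1] converges with the classically forbidden region, but did not obtain a decay rate. For one degree of freedom, Airy tails follow from WKB theory [8]. For difference operators in several dimensions, Klein and Rosenberger [9] and Kameoka [10] proved *upper* bounds on EFs in terms of an Agmon-Finsler distance. We use that distance below.

Lower bounds are harder. For ground states they follow from positivity [11]. An excited EF changes sign, so amplitudes arriving from different parts of the allowed region can cancel. The lower bounds of Toth and Wu [12] for Schrödinger operators hold near the turning surface, need an assumption on the EFs, and in general do not have the optimal exponent. The generating-function method used for quantum quenches [13] determines only the convex envelope of the exponent.

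In this paper we prove that the Agmon-Finsler distance is the *exact* exponent of the LDOS at every energy above the shell. Nothing is assumed about the EFs, the uniqueness or stability of the tunnelling paths, or the convexity of the exponent. The new step is an argument in the complex energy plane which rules out cancellation.

The paper is organized as follows. Section II introduces the models, and Section III their classical limit and the tunnelling action. The main result is proved in Section IV and compared with Eq. (1). Section V treats the two edges of the shell without any condition on signs. Conclusions are given in Section VI, and auxiliary statements are proved in the appendices.

## II. Three-orbital LMG model and related models

The symmetric states of the LMG model are those of $\Omega$ bosons in three orbitals, with basis $|n\rangle=|n_0,n_1,n_2\rangle$. In the scaling of Ref. [1] that has a classical limit,

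$$H=\frac{\epsilon_1\hat n_1+\epsilon_2\hat n_2}{\Omega}+\frac{\lambda}{\Omega^2}\sum_{t=1}^4\mu_t(B_t+B_t^\dagger),\tag{2}$$

$$B_1=b_1^{\dagger2}b_0^2,\quad B_2=b_2^{\dagger2}b_0^2,\quad B_3=b_2^{\dagger2}b_1b_0,\quad B_4=b_1^{\dagger2}b_2b_0,$$

with $0<\epsilon_1<\epsilon_2$ and $\lambda,\mu_t>0$. Our $\epsilon_r,\mu_t$ are the primed parameters of Ref. [1]. Put $x=n/\Omega$ and $g_t=\lambda\mu_t$. The operator $B_t$ shifts $(n_1,n_2)$ by a step $\gamma_t$ with an amplitude $a_t$:

$$\begin{aligned}\gamma_1&=(2,0),&a_1&=g_1x_0x_1,&\gamma_3&=(-1,2),&a_3&=g_3x_2\sqrt{x_0x_1},\\ \gamma_2&=(0,2),&a_2&=g_2x_0x_2,&\gamma_4&=(2,-1),&a_4&=g_4x_1\sqrt{x_0x_2}.\end{aligned}\tag{3}$$

More generally, take $M+1$ orbitals. Then $x$ lies in a simplex $\Delta$ with coordinates $x_1,\dots,x_M$ and $x_0=1-\sum_{r\ge1}x_r$. We consider

$$H=h(\hat n/\Omega)+\sum_tg_t\Omega^{-k_t}(B_t+B_t^\dagger).\tag{4}$$

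Here $h$ is a real polynomial, and each of the finitely many $B_t$ is a normal-ordered product of $k_t$ creation and $k_t$ annihilation operators with a nonzero step $\gamma_t\in\mathbb Z^M$. If $m_{tr}$ of these operators refer to orbital $r$, the term $t$ contributes

$$a_t(n/\Omega)+O(\Omega^{-1/2}),\qquad a_t(x)=g_t\prod_{r=0}^M x_r^{m_{tr}/2},\tag{5}$$

to $\langle n\pm\gamma_t|H|n\rangle$. This holds uniformly in $n$, including for steps that would leave the simplex, whose matrix element is zero.

Except in Section V and Appendix C, we assume:

- **(a)** All $g_t$ are positive.
- **(b)** The steps $\gamma_t$ generate $\mathbb Z^M$.
- **(c)** At each boundary point of $\Delta$ other than a vertex, some $B_t$ contains exactly one operator referring to an empty orbital.

By adding a constant to $h$ we make all matrix elements of $H$ nonnegative.

The LMG model satisfies these conditions. Indeed, $\gamma_2-\gamma_3=(1,0)$ and $\gamma_1-\gamma_4=(0,1)$, and (c) holds with $B_3$ or $B_4$. They also hold for $-H$ when $H$ is a Bose-Hubbard Hamiltonian on a finite connected graph, with the usual negative hopping and any polynomial interaction $h$. On a bipartite graph they hold for $H$ as well, after changing the sign of $b_r$ on one sublattice.

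Let $|\psi_\alpha\rangle$ and $E_\alpha$ be the eigenstates and eigenvalues of $H$, and put $C_{\alpha n}=\langle n|\psi_\alpha\rangle$. The weight of the LDOS in an energy window is

$$w_n(E,E')=\sum_{E<E_\alpha<E'}|C_{\alpha n}|^2.\tag{6}$$

The number of basis states is polynomial in $\Omega$, so sums over $n$ or $\alpha$ do not change exponents. Below, $c$ and $C$ denote positive constants independent of $\Omega$.

## III. The classical limit

In action-angle variables the classical Hamiltonian is

$$H_{cl}(x,\theta)=h(x)+2\sum_ta_t(x)\cos(\gamma_t\cdot\theta).\tag{7}$$

By Eq. (5), when $n/\Omega\to x$ the moments $\langle n|H^k|n\rangle$ tend to the averages of $H_{cl}^k$ over $\theta$. The limiting LDOS therefore fills the energy shell $[E_-(x),E_+(x)]$, whose ends are the minimum and maximum of $H_{cl}(x,\cdot)$.

For imaginary angles we write

$$\mathcal H(x,p)=h(x)+2\sum_ta_t(x)\cosh(\gamma_t\cdot p),\qquad U(x)=\mathcal H(x,0)=E_+(x).\tag{8}$$

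The function $\mathcal H$ is even and convex in $p$. Put $U_{\max}=\max_\Delta U$ and $A_E=\{y\in\Delta:U(y)\ge E\}$. The row sums of $H$ are $U+o(1)$, so the spectrum lies below $U_{\max}+o(1)$.

For a continuous function $\mathcal E\ge U$ on $\Delta$, define the length of a vector $v$ at an interior point $y$ by

$$F_{\mathcal E}(y,v)=\max\{p\cdot v:\ \mathcal H(y,p)\le\mathcal E(y)\}.\tag{9}$$

Let $d_{\mathcal E}$ be the infimum of the lengths of piecewise smooth interior paths between two points. It extends to the boundary by continuity (Lemma 1). For a complex energy $z$ we take

$$\mathcal E_z(y)=\tfrac12\big[\operatorname{Re}z+U(y)+|z-U(y)|\big]\tag{10}$$

and write $F_z,d_z$. For real $z=E$ this gives $\mathcal E_E=\max(E,U)$, and $d_E$ is the Agmon-Finsler distance [9,10]. Note that $d_z\ge d_u$ for every real $u\le\operatorname{Re}z$.

The *tunnelling action* is

$$S_E(x)=\min_{y\in A_E}d_E(x,y),\qquad E\le U_{\max}.\tag{11}$$

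Let $\mathcal C$ consist of the interior critical values of $U$ and its values at the vertices. This set is finite, since $U$ is a polynomial on the sphere with coordinates $\sqrt{x_r}$. The following properties are proved in Appendix A.

**Lemma 1.**

(i) *Uniformly for bounded $\mathcal E$ and for $|y-y'|\le1/2$,*

$$F_{\mathcal E}(y,v)\ge c|v|\sqrt{\mathcal E(y)-U(y)},\qquad d_{\mathcal E}(y,y')\le C|y-y'|\ln\frac1{|y-y'|}.\tag{12}$$

(ii) *For $u$ in a compact interval below $U_{\max}$ that avoids $\mathcal C$, and for all $y\in\Delta$,*

$$S_u(y)\le C\,[u-U(y)]_+^{3/2}.\tag{13}$$

(iii) *As a function of $E$, $S_E(x)$ is nondecreasing, left-continuous uniformly in $x$, and continuous outside $\mathcal C$.*

(iv) *Let $x$ be interior, $U(x)<E<U_{\max}$ and $E\notin\mathcal C$. Then some interior point $y_*$ with $U(y_*)=E$ is a limit of points $y$ with $d_E(x,y)<S_E(x)$.*

## IV. Long tails of LDOS and eigenfunctions

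### A. Form of the tails

**Theorem 1.** *Assume (a)–(c). For fixed $E\le U_{\max}$, uniformly in $n$ and in $E_\alpha\ge E$,*

$$|C_{\alpha n}|\le\exp\{-\Omega[S_E(n/\Omega)-o(1)]\}.\tag{14}$$

*Let $n/\Omega$ tend to an interior point $x$, let $U(x)\le E<U_{\max}$, and let $E'>E$. If $E\notin\mathcal C$, then*

$$\boxed{\ \lim_{\Omega\to\infty}\frac1\Omega\ln w_n(E,E')=-2S_E(x).\ }\tag{15}$$

*For the finitely many $E\in\mathcal C$, the lower and upper limits lie between $-2S_{E+0}(x)$ and $-2S_E(x)$.*

The window may have any fixed width, so Eq. (15) describes the tail locally in energy. It applies to a single basis state, without averaging over $n$.

The shape of the EFs follows. Let $I$ be an open interval of unperturbed energies, and let $\Delta_I$ be the closure of $\{x:h(x)\in I\}$, assumed nonempty. Suppose that $U<E<U_{\max}$ on $\Delta_I$ and that $E\notin\mathcal C$. Then

$$\lim_{\Omega\to\infty}\frac1\Omega\ln\sum_{E<E_\alpha<E'}\ \sum_{h(n/\Omega)\in I}|C_{\alpha n}|^2=-2\min_{x\in\Delta_I}S_E(x).\tag{16}$$

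The upper bound comes from Eq. (14). For the lower bound, keep one $n$ and apply Eq. (15) at an interior point close to the minimizer. Equation (16) is the left tail of the averaged EFs of Ref. [1].

### B. Upper bound

We need three estimates, proved in Appendix B.

**Lemma 2.** *Suppose that $|\varphi(y)-\varphi(y')|\le d_{\mathcal E}(y,y')$ on $\Delta$. For every $\delta>0$ there is a function $\Phi$, smooth up to the boundary, with*

$$|\Phi-\varphi|\le\delta,\qquad\mathcal H(y,\nabla\Phi(y))\le\mathcal E(y)+\delta\quad\text{on }\Delta.\tag{17}$$

**Lemma 3.** *For fixed nonreal $z$ and $n/\Omega\to x$, uniformly in $m$,*

$$|\langle m|(z-H)^{-1}|n\rangle|\le\exp\{-\Omega[d_z(x,m/\Omega)-o(1)]\}.\tag{18}$$

**Lemma 4.** *Let an interior path from $x$ to $y$ have $F_E$-length $\ell$, and let $U<E-\kappa$ on it, with $\kappa>0$. Let $H_D$ be the restriction of $H$ to $D=\{m:U(m/\Omega)<E-\kappa\}$. For large $\Omega$, the matrix $G_D=(E-H_D)^{-1}$ has norm at most $2/\kappa$. If $n/\Omega\to x$ and $m/\Omega\to y$, then*

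$$G_D(m,n)\ge\exp\{-\Omega[\ell+o(1)]\}.\tag{19}$$

To prove Eq. (14), fix $u<E$ and $\delta<E-u$. Apply Lemma 2 to $\varphi=S_u$ and $\mathcal E=\mathcal E_u$. Let $m$ maximize $|C_{\alpha m}|e^{\Omega\Phi(m/\Omega)}$. Since $H$ has nonnegative elements, the eigenvalue equation at $m$ gives

$$E\le E_\alpha\le\mathcal H(m/\Omega,\nabla\Phi)+o(1)\le\max\{u,U(m/\Omega)\}+\delta+o(1).$$

For large $\Omega$ this forces $m/\Omega\in A_u$, where $\Phi\le\delta$. Hence

$$|C_{\alpha n}|\le e^{-\Omega[S_u(n/\Omega)-2\delta]}.$$

Letting $\delta\to0$ and $u\uparrow E$ proves Eq. (14). Summing over $\alpha$ gives the upper bound in Eq. (15).

### C. Lower bound

Take $U(x)<E_0<E_1<U_{\max}$ such that $[E_0,E_1]$ avoids $\mathcal C$. Let $P$ be the spectral projector of $H$ on $(E_0,E_1)$, and write $S_u$ for $S_u(x)$. We shall prove

$$\liminf_{\Omega\to\infty}\frac1\Omega\ln\|P|n\rangle\|\ge-S_{E_1}.\tag{20}$$

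This suffices, because any window of Theorem 1 contains such intervals arbitrarily close to its lower end.

Suppose that Eq. (20) fails. Then, along a subsequence and for some $c_0>0$,

$$\|P|n\rangle\|\le e^{-\Omega(S_{E_1}+c_0)}.\tag{21}$$

The idea is as follows. Under Eq. (21), the Green function continues across the real axis with a negligible error. Off the axis it is damped in the allowed region, and analyticity transfers part of this damping to real energies. Positivity in the forbidden region does not permit that.

*Step 1: choice of an energy.* Let $\bar E$ be the midpoint of $[E_0,E_1]$. For large $K$, the continuous function $S_u+K(u-\bar E)^2$ attains its minimum on this interval at an interior point, which we now call $E$. Thus, for some real $T$,

$$S_u\ge S_E+T(u-E)-K(u-E)^2,\qquad E_0\le u\le E_1.\tag{22}$$

Take $y_*$ from Lemma 1(iv) at this energy, and fix a small $\rho>0$. Then choose $y$ near $y_*$ with $d_E(x,y)<S_E$. The number $r=E-U(y)$ is positive and can be made arbitrarily small. We require $r\le\rho/4$. The constants below do not depend on $\rho$ or $r$.

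*Step 2: an analytic function.* The vector

$$v(z)=(z-H)^{-1}(1-P)|n\rangle$$

is analytic in the strip $E_0<\operatorname{Re}z<E_1$. It is bounded on compact subsets of the strip, uniformly in $\Omega$. For fixed nonreal $z$, Eqs. (18) and (21) give, uniformly in $m$,

$$|\langle m|v(z)\rangle|\le\exp\big\{-\Omega\big[\min\{d_z(x,m/\Omega),\,S_{E_1}+c_0\}-o(1)\big]\big\}.\tag{23}$$

Choose $m$ with $m/\Omega\to y$ and put $f(z)=\langle m|v(z)\rangle$.

*Step 3: upper bound on $f(E)$.* Consider the circle

$$z=E+r-\rho+\rho e^{i\phi},\qquad u=\operatorname{Re}z.$$

For small $\rho$ it lies in the strip. It encloses $E$, at distance $r$ from its rightmost point. On the circle $u-U(y)\le2r$, so the triangle inequality and Eq. (13) give

$$d_z(x,y)\ge S_u-S_u(y)\ge S_u-Cr^{3/2}.$$

On the arc $\pi/2\le\phi\le3\pi/4$ there is a better bound. There $\rho/2\le U(y)-u\le2\rho$ and $\operatorname{Im}z\ge\rho/\sqrt2$. Since $U$ is Lipschitz near the interior point $y_*$, it differs from $U(y)$ by at most $\rho/4$ in a ball of radius $c\rho$ about $y$. This ball lies in $A_u$, and in it

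$$\mathcal E_z-U=\frac{(\operatorname{Im}z)^2}{2(|z-U|+U-u)}\ge\frac\rho{22}.$$

A path from $x$ has $F_z$-length at least $S_u$ when it first reaches the ball. By Eq. (12), it needs a further length $c_1\rho^{3/2}$ to reach the centre. Thus $d_z(x,y)\ge S_u+c_1\rho^{3/2}$ on the arc.

Take $\rho$ so small that $c_1\rho^{3/2}\le c_0$, and let $\chi$ be the indicator of the arc. At every nonreal point of the circle, Eq. (23) now gives

$$\limsup\frac1\Omega\ln|f(z)|\le-S_u+Cr^{3/2}-c_1\rho^{3/2}\chi(z).\tag{24}$$

The function $\ln|f|$ is subharmonic, so $\ln|f(E)|\le\int\ln|f|\,d\omega$, with the Poisson measure

$$d\omega=\frac{2\rho r-r^2}{|z-E|^2}\,\frac{d\phi}{2\pi}.$$

This probability measure satisfies

$$\int(u-E)\,d\omega=0,\qquad\int(u-E)^2d\omega\le2\rho r,\qquad\int\chi\,d\omega\ge\frac r{32\rho}.$$

Since $\Omega^{-1}\ln|f|$ is uniformly bounded above on the circle, Fatou's lemma applies. Equations (22) and (24) yield

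$$\limsup\frac1\Omega\ln|f(E)|\le-S_E+r\Big(2K\rho+C\sqrt r-\frac{c_1}{32}\sqrt\rho\Big)<-S_E,\tag{25}$$

provided that first $\rho$ and then $r$ are chosen small enough.

*Step 4: lower bound on $f(E)$.* There is a path from $x$ to $y$ of $F_E$-length $\ell<S_E$. It cannot meet $A_E$. Choose $\kappa>0$ so small that $U<E-\kappa$ on the path, $S_{E-\kappa}>\ell$, and the disc $|z-E|\le\kappa$ lies in the strip.

Let $D$ be as in Lemma 4, and let $Q$ project on the basis states outside $D$. Restricting $(E-H)v(E)=|n\rangle-P|n\rangle$ to $D$, we obtain

$$|f(E)|\ge G_D(m,n)-\frac2\kappa\Big(\|P|n\rangle\|+\|H\|\,\|Qv(E)\|\Big).\tag{26}$$

On the circle $|z-E|=\kappa$ we have $d_z\ge d_{E-\kappa}$. Equation (23) therefore bounds $\|Qv(z)\|$ by $e^{-\Omega[S_{E-\kappa}-o(1)]}$ at its nonreal points. Subharmonicity of $\ln\|Qv(z)\|$ and Fatou's lemma give the same bound at the centre.

Both subtracted terms in Eq. (26) are thus exponentially smaller than the bound (19) on the first term. Hence

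$$\liminf\frac1\Omega\ln|f(E)|\ge-\ell>-S_E.$$

This contradicts Eq. (25), and Theorem 1 is proved. ∎

### D. Weak perturbation

We now show how Eq. (1) arises in the LMG model. Write $\epsilon=(\epsilon_1,\epsilon_2)$ and fix $E=\epsilon\cdot x+\Delta E$, with $0<\Delta E<\epsilon_2x_0$. Let $\bar a$ be the geometric mean of $a_2$ on the segment from $x$ to $x+(0,\Delta E/\epsilon_2)$. Then, as $\lambda\to0$,

$$2\Omega S_E(x)=2\xi\Big[\ln\frac{\Delta E}{e\,\bar a}+o(1)\Big],\qquad\xi=\frac{\Omega\,\Delta E}{2\epsilon_2}.\tag{27}$$

Thus Eq. (1) holds for the upper tail when $\Omega\to\infty$ is followed by $\lambda\to0$, and its constant $v$ is the geometric mean of the matrix elements along the chain.

To prove Eq. (27), put $q=E-\epsilon\cdot y$ and $L=\ln(1/\lambda)$. On $A_E$ one has $q\le C\lambda$. Outside $A_E$, the condition $\mathcal H\le E$ implies $a_2e^{2p_2}\le q$. Following the segment therefore gives

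$$S_E\le\frac1{2\epsilon_2}\int_0^{\Delta E}\ln\frac q{a_2}\,dq+O(\lambda).\tag{28}$$

For the converse, fix a small $\delta>0$. Where $q\ge L^{-2}$, put

$$s=\frac1{2\epsilon_2}\ln\frac{(1-\delta)q}{\max(a_2,\delta\lambda)}=\frac{L+O(\ln L)}{2\epsilon_2},\qquad p=\pm s\epsilon\pm(cL,0).$$

The term $t=2$ contributes at most $(1-\delta)q+O(\lambda)$ to $\mathcal H$. For $t\ne2$ we have $|\gamma_t\cdot\epsilon|<2\epsilon_2$, so for small $c$ these terms are bounded by a positive power of $\lambda$. Hence $\mathcal H(y,p)\le E$ for small $\lambda$, and

$$F_E(y,v)\ge s|\epsilon\cdot v|+cL|v_1|.$$

Consider a nearly minimal path until it first reaches $q=L^{-2}$. Since $a_2\le C\lambda$, the first term contributes at least $L\Delta E/(2\epsilon_2)-C$ to its length. Comparison with Eq. (28) shows that the total variation of $y_1$ is $O(1/L)$.

Consequently, for $q\le\Delta E$, the value of $a_2$ on the path equals its value on the segment at the same $q$, up to a factor $1+O(1/L)$. The integral of $s\,|dq|$ then gives the reverse of Eq. (28), up to $O(\delta)+o(1)$. Letting $\delta\to0$ and evaluating the integral proves Eq. (27).

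## V. Tails near the edges of the energy shell

Theorem 1 does not cover the low-energy tail of the LMG model. The relation $\gamma_1-2\gamma_2+2\gamma_3=0$ gives a closed loop of five steps, so no choice of phases makes all off-diagonal elements of $-H$ nonnegative. The exponent is then given by complex orbits, which have also been used in semiclassical studies of the return amplitude [14].

In this section $H$ is any two-body Hamiltonian of the form (4), that is, $k_t\le2$ and $\deg h\le2$. Conditions (a)–(c) are not needed.

Let $x$ be interior and let $E_*$ be either $E_+(x)$ or $E_-(x)$. Assume that $H_{cl}(x,\cdot)$ takes the value $E_*$ only at nondegenerate critical points $\theta_j$, and that $f_j=\partial_xH_{cl}(x,\theta_j)\ne0$. Put

$$\beta_j=\big|f_j\cdot\partial_\theta^2H_{cl}(x,\theta_j)f_j\big|>0,\qquad\beta=\max_j\beta_j.$$

We look for a real phase point $(X,\Theta)$ whose orbit under $\dot x=-\partial_\theta H_{cl}$, $\dot\theta=\partial_xH_{cl}$ has occupations $x$ when continued to the imaginary time $i\tau$. The imaginary part of this condition, divided by $\tau$, and its real part are

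$$\partial_\theta H_{cl}+O(\tau^2)=0,$$

$$X+\frac{\tau^2}2\big(\partial_\theta^2H_{cl}\,\partial_xH_{cl}-\partial_\theta\partial_xH_{cl}\,\partial_\theta H_{cl}\big)+O(\tau^4)=x,$$

with all derivatives taken at $(X,\Theta)$. Both equations are analytic in $\tau^2$. By the implicit function theorem they have a unique solution near each $(x,\theta_j)$. Its energy is

$$E_j(\tau)=E_*\pm\tfrac12\beta_j\tau^2+O(\tau^4),\tag{29}$$

with the upper sign for $E_*=E_+$. Let $\tau_j(E)>0$ be the inverse function.

**Theorem 2.** *Under these assumptions there is $\delta>0$, independent of $\Omega$, with the following property. Let $n/\Omega\to x$, and let $E$ lie outside the shell with $0<|E-E_*|<\delta$. The weight of the LDOS beyond $E$ is $\exp[-\Omega I(E)+o(\Omega)]$, where*

$$I(E)=2\min_j\Big|\int_{E_*}^E\tau_j(u)\,du\Big|=\frac43\sqrt{\frac2\beta}\,|E-E_*|^{3/2}\big[1+O(|E-E_*|)\big].\tag{30}$$

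*Proof.* Take $\tau>0$ for the upper edge and $\tau<0$ for the lower one. In Appendix C we show that, for small $|\tau|$,

$$\Lambda(\tau)\equiv\lim_{\Omega\to\infty}\frac1\Omega\ln\langle n|e^{2\tau\Omega H}|n\rangle=\max_j\,2\int_0^\tau E_j(\tau')\,d\tau'.\tag{31}$$

The branches are analytic and finite in number, so one of them is maximal for all small $\tau$ of the chosen sign. By Eq. (29), $\Lambda$ is smooth and strictly convex there.

Choose $\tau$ with $\Lambda'(\tau)=2E$. Chebyshev's inequality bounds the weight beyond $E$ by $\exp\{-\Omega[2\tau E-\Lambda(\tau)-o(1)]\}$.

For the lower bound we use the standard tilting argument [15]. Since $\Lambda$ is differentiable, the LDOS reweighted by $e^{2\tau\Omega E_\alpha}$ concentrates at $\Lambda'(\tau)/2$. Applying this at energies just beyond $E$ gives the same exponent.

Thus $I(E)=2\tau E-\Lambda(\tau)$. The maximal branch has the smallest Legendre transform, and integration by parts gives Eq. (30). ∎

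The leading term of Eq. (30) is the Airy decay known for one degree of freedom [8]. The first expression in Eq. (30) is the exact exponent throughout the interval.

## VI. Conclusions and discussions

We have determined the high-energy tail of the LDOS of the three-orbital LMG model, and the left tail of its averaged EFs, for every perturbation strength. The exponent is a tunnelling action with no adjustable parameter. It contains the weak-perturbation law of Ref. [1] as a limit and takes the place of the fit used there at stronger perturbation. The interference of many chains of transitions is fully accounted for by the condition $\mathcal H(y,p)\le E$.

Theorem 1 also shows that the Agmon-Finsler upper bound is attained by the LDOS in every fixed energy window above the shell. Individual EFs may be smaller, but those in a window cannot all be exponentially smaller. The proof is valid for any number of orbitals. It gives the low-energy tail of Bose-Hubbard models on any connected graph, and both tails on bipartite graphs.

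The results concern exponents as $\Omega\to\infty$, and no prefactors have been obtained. For the low-energy tail of the LMG model, the exact exponent is established only in a finite interval next to the shell and under the assumptions of Theorem 2. Its continuation to the bottom of the spectrum, and the corresponding right tail of the averaged EFs, remain open.

## Appendix A: Properties of the tunnelling action

Here we prove Lemma 1.

(i) For $|p|\le1$ we have $\mathcal H-U\le C|p|^2$, which gives the first bound.

Each $a_t$ is bounded below by a power of the distance $\nu$ to the boundary. Since the steps span $\mathbb R^M$, it follows that $F_{\mathcal E}\le C|v|(1+|\ln\nu|)$. To join $y$ and $y'$, move both towards the centre of $\Delta$ by the fraction $|y-y'|$ and connect the new points by a segment. Integration gives the second bound.

(ii) From $2(\cosh s-1)\ge s^2$ we get

$$F_u(y,\pm\gamma_t)\le\sqrt{(u-U)/a_t}\qquad\text{for }U<u.$$

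Every point at which $U$ lies in the given interval has a neighbourhood in which

$$\gamma\cdot\nabla U\ge c\,a_t^{-1/2}\tag{A1}$$

for one step $\gamma=\pm\gamma_t$. At an interior point this follows from $\nabla U\ne0$.

At a boundary point take $t$ from condition (c), with the sign that fills the empty orbital $i$. The other empty orbitals are unchanged. We have $a_t\ge c\sqrt{y_i}$ and $\gamma\cdot\nabla a_t\ge c/\sqrt{y_i}-C$, while the derivatives of all other terms of $U$ are bounded below. This gives Eq. (A1).

Motion along $\gamma$ therefore costs at most $C\sqrt{u-U}\,dU$. A finite covering gives Eq. (13) when $u-U(y)$ is small. Otherwise Eq. (13) follows from the boundedness of $S_u$.

(iii) Monotonicity is clear. Let $E<E'$. By convexity of $\mathcal H$,

$$F_{E'}\le\frac{E'-U}{E-U}\,F_E\qquad\text{where }U<E.$$

Stopping a nearly minimal path when it reaches $A_{E-\kappa}$, we find

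$$S_{E'}(x)\le\Big(1+\frac{E'-E}\kappa\Big)S_E(x)+\max_{y\in A_{E-\kappa}}S_{E'}(y).\tag{A2}$$

Let $E\uparrow E'$ and then $\kappa\to0$. The last term tends to zero by compactness and by continuity of $S_{E'}$ in $y$. This proves uniform left continuity. Right continuity outside $\mathcal C$ follows from Eqs. (A2) and (13).

(iv) Put $s_k=2^{-k}S_E(x)$. By taking limits of points on nearly minimal paths, we obtain points $y^{(k)}$, starting from $y^{(0)}=x$, with

$$S_E(y^{(k)})=s_k,\qquad d_E(y^{(k)},y^{(k+1)})=s_k/2.$$

In particular, $d_E(x,y^{(k)})<S_E(x)$.

On a path of length at most $3s_k/4$ between consecutive points, $S_E\ge s_k/4$. Equation (13) then gives $E-U\ge cs_k^{2/3}$ on the path. By Eq. (12), its Euclidean length is at most $Cs_k^{2/3}$. Hence the points converge to some $y_*$, with $U(y_*)=E$ and $|y^{(k)}-y_*|\le Cs_k^{2/3}$.

The point $y_*$ is not a vertex, since $E\notin\mathcal C$. Suppose it is another boundary point. The amplitudes that do not vanish at $y_*$ are smooth near it, and the others are nonnegative. By condition (c), for some empty orbital $i$,

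$$U(y)\ge E-C|y-y_*|+c\sqrt{y_i}$$

near $y_*$. Move $y^{(k)}$ towards the centre by the fraction $s_k^{7/6}$. At the new point,

$$U\ge E-Cs_k^{2/3}+cs_k^{7/12}>E$$

for large $k$. Equation (12) then gives $s_k\le Cs_k^{7/6}\ln(1/s_k)$, which is impossible for large $k$. Thus $y_*$ is interior. ∎

## Appendix B: Estimates of Green functions

The first two proofs adapt the usual method of exponential weights (see Ref. [10]) to the simplex and to complex energies.

*Proof of Lemma 2.* The function $\varphi$ is locally Lipschitz in the interior. Where it is differentiable, $\nabla\varphi\cdot v\le F_{\mathcal E}(y,v)$ for all $v$. By convexity this means $\mathcal H(y,\nabla\varphi)\le\mathcal E(y)$.

Let $y\mapsto y'$ be the contraction towards the centre by a small fraction $\eta$. Its image is a compact subset of the interior. On this set, mollify $\varphi$ to a smooth function $\tilde\varphi$. By Jensen's inequality, the bound on the gradient is preserved up to an arbitrarily small error.

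Put $\Phi(y)=\tilde\varphi(y')$. Since $y'_r\ge(1-\eta)y_r$ for every orbital, $a_t(y)\le(1-\eta)^{-k_t}a_t(y')$. Thus

$$\mathcal H(y,(1-\eta)p)\le\mathcal H(y',p)+C\eta$$

whenever $\mathcal H(y',p)$ is bounded. Uniform continuity of $\varphi$ and $\mathcal E$ gives Eq. (17) for small $\eta$. ∎

*Proof of Lemma 3.* We first show that

$$H_{cl}(y,\theta+ip)=z\quad\Longrightarrow\quad\mathcal H(y,p)\ge\mathcal E_z(y).\tag{B1}$$

Write $c_t=\cosh(\gamma_t\cdot p)$ and $\theta_t=\gamma_t\cdot\theta$. The real part of the equation gives

$$\mathcal H-\operatorname{Re}z=2\sum_ta_tc_t(1-\cos\theta_t)\ge\sum_ta_tc_t\sin^2\theta_t\ge0.$$

The imaginary part and the Cauchy-Schwarz inequality give

$$(\operatorname{Im}z)^2\le4\Big(\sum_ta_tc_t\sin^2\theta_t\Big)\Big(\sum_ta_t\frac{c_t^2-1}{c_t}\Big)\le4(\mathcal H-\operatorname{Re}z)(\mathcal H-U).$$

Since $\mathcal H\ge\max(\operatorname{Re}z,U)$, it is at least the larger root of the corresponding quadratic equation. That root is $\mathcal E_z$, which proves Eq. (B1).

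Apply Lemma 2 to $\varphi=d_z(x,\cdot)$ and multiply the result by $1-\eta$. For nonreal $z$ we have $\min(\mathcal E_z-U)>0$. Taking $\delta$ small compared with $\eta$ and using convexity, we obtain a smooth $\Phi$, arbitrarily close to $\varphi$, with $\mathcal H(y,\nabla\Phi)<\mathcal E_z(y)$ everywhere. By Eq. (B1) and compactness,

$$|z-H_{cl}(y,\theta+i\nabla\Phi(y))|\ge c>0.$$

Put $L=z-e^{\Omega\Phi}He^{-\Omega\Phi}$, where $\Phi$ acts as the diagonal operator $\Phi(\hat n/\Omega)$. Take a smooth partition $\sum_j\chi_j^2=1$ of $\Delta$ with small supports, independent of $\Omega$.

On each support, freeze the coefficients of $L$ at one point. The frozen operator on $\mathbb Z^M$ is bounded below by $c$, by Fourier transformation. By Eq. (5), freezing causes an error of at most $c/2$ if the supports are small and $\Omega$ is large. Also $\|[L,\chi_j]\|=O(1/\Omega)$. Hence, for any vector $\psi$,

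$$\tfrac c2\|\chi_j\psi\|\le\|\chi_jL\psi\|+O(1/\Omega)\|\psi\|.$$

Squaring and summing over $j$ gives $\|L^{-1}\|\le C$. Thus the left side of Eq. (18) is at most $Ce^{-\Omega[\Phi(m/\Omega)-\Phi(n/\Omega)]}$. Since $\Phi$ is arbitrarily close to $\varphi$, the lemma follows. ∎

*Proof of Lemma 4.* The row sums of the symmetric nonnegative matrix $H_D$ are at most $E-\kappa/2$ for large $\Omega$. Therefore $\|G_D\|\le2/\kappa$, and the series

$$G_D=\sum_{k\ge0}H_D^k/E^{k+1}$$

converges and has nonnegative terms. It plays the role of the generalized Brillouin-Wigner expansion of Refs. [1,7].

The vector $\psi_m=G_D(m,n)$ satisfies $H_D\psi\le E\psi$ and $1/E\le\psi_n\le2/\kappa$. In a small connected neighbourhood of the path, all $a_t$ are bounded below, so $\psi_{m\pm\gamma_t}\le C\psi_m$. By condition (b), the functions $\varphi_\Omega(m/\Omega)=\Omega^{-1}\ln\psi_m$ are uniformly Lipschitz there.

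Every subsequence thus has a further subsequence converging uniformly to a Lipschitz function $\varphi$ with $\varphi(x)=0$. The inequality for $\psi$ reads, at a point $y'$ of the rescaled lattice,

$$h(y')+\sum_{t,\pm}[a_t(y')+o(1)]\,e^{\Omega[\varphi_\Omega(y'\pm\gamma_t/\Omega)-\varphi_\Omega(y')]}\le E.$$

The exponents converge weakly to $\pm\gamma_t\cdot\nabla\varphi$. Averaging over small cubes and using Jensen's inequality gives $\mathcal H(y',\nabla\varphi)\le E$ almost everywhere. After mollification, integration along the path gives $\varphi(y)\ge-\ell$. This proves Eq. (19). ∎

## Appendix C: Generating function of the LDOS

Here we prove Eq. (31). We use the Bargmann representation $b_r^\dagger\to z_r$, $b_r\to\partial/\partial z_r$, so that $z$ now denotes a vector in $\mathbb C^{M+1}$. The state $|n\rangle$ is proportional to the monomial $z^n$. At fixed $\Omega$, the Fock norm is proportional to the $L^2$ norm on the sphere $|z|=1$. Let $\mathcal N$ be a small closed neighbourhood in this sphere of the torus $|z_r|^2=x_r$, invariant under rotations of the phases.

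*1. Absence of zeros.* Put

$$R(\tau,z)=z^{-n}e^{\tau\Omega H}z^n.$$

This function is homogeneous of degree zero in $z$. We apply a cluster expansion for product states, as in Ref. [16].

In terms of distinguishable particles, $\Omega H=\sum_ih_i+\Omega^{-1}\sum_{i<j}h_{ij}$, where $\|h_i\|,\|h_{ij}\|\le J$ uniformly in $\Omega$. By permutation symmetry, $e^{\tau\Omega H}z^n$ is the matrix element of $e^{\tau\Omega H}$ between two product states. One has $n_r$ particles in orbital $r$. The other is the $\Omega$-fold product of the functional $|r\rangle\mapsto z_r$.

Expand the exponential and group the terms into connected sets of particles. Then $R$ is the sum, over families of disjoint nonempty sets $Y$, of products of weights $\pi(Y)$.

Let $A$ bound $|z|/|z_r|$ in a neighbourhood of $\mathcal N$. For $|Y|=1$ we have $|\pi(Y)|\le A(e^{|\tau|J}-1)$. For $|Y|=k\ge2$, selecting one of the $k^{k-2}$ spanning trees and summing freely over the remaining terms gives

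$$|\pi(Y)|\le A^kk^{k-2}\Big(\frac{|\tau|J}\Omega\Big)^{k-1}e^{2|\tau|Jk}.$$

At most $\Omega^{k-1}/(k-1)!$ sets of size $k$ contain a given particle $i$. Hence, for complex $|\tau|\le\tau_0$ with $\tau_0$ independent of $\Omega$,

$$\sum_{Y\ni i}|\pi(Y)|e^{|Y|}\le1.$$

The Kotecký-Preiss theorem [17] states that under this condition $R\ne0$, and that $\ln R$ is given by an absolutely convergent cluster series with $|\ln R|\le\Omega$. The functions $\sigma_\Omega=\Omega^{-1}\ln R$ are therefore holomorphic and uniformly bounded.

*2. Hamilton-Jacobi equation.* Let $\tilde H(z,\zeta)$ be obtained from Eq. (4) by replacing $\hat n_r/\Omega$ with $z_r\zeta_r$, and $\Omega^{-k_t}B_t$ and its adjoint with the corresponding monomials in $z$ (for $b^\dagger$) and $\zeta$ (for $b$).

By Cauchy's estimates, the second derivatives of $\sigma_\Omega$ contribute only $O(1/\Omega)$ to its evolution equation. Any limit $\sigma$ of a subsequence thus satisfies

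$$\partial_\tau\Psi=\tilde H(z,\partial_z\Psi),\qquad\Psi=\sum_rx_r\ln z_r+\sigma,\qquad\sigma|_{\tau=0}=0.\tag{C1}$$

This equation determines all Taylor coefficients in $\tau$. By Montel's theorem, the whole sequence converges locally uniformly.

*3. Laplace's method.* For real $\tau$, the matrix element in Eq. (31) equals $\|e^{\tau\Omega H}|n\rangle\|^2$, and it is at least $e^{-2|\tau|\Omega\|H\|}$. The part of the sphere outside $\mathcal N$ contributes at most $e^{-c\Omega}$, with $c$ independent of small $\tau$.

To see this, split the exponential series at order $\eta\Omega$, with $\eta$ small and fixed. The remainder has norm at most $(e|\tau|\|H\|/\eta)^{\eta\Omega}$. The first part has norm at most $e^{|\tau|\Omega\|H\|}$ and contains only monomials whose occupations are within $C\eta$ of $x$. These monomials are orthogonal on the complement of $\mathcal N$, and each has exponentially small weight there.

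On $\mathcal N$ the integrand is positive, so for small $|\tau|$

$$\Lambda(\tau)=\max_{\mathcal N}G,\qquad G=2\operatorname{Re}\sigma(\tau,z)-\sum_rx_r\ln\frac{x_r}{|z_r|^2}.\tag{C2}$$

The last sum is at least $c\sum_r(|z_r|^2-x_r)^2$. Also, on the torus, $\sigma=\tau H_{cl}(x,\theta)+O(\tau^2)$ with $\theta_r=\arg z_r-\arg z_0$. Therefore, as $\tau\to0$ with the chosen sign, all maximizers approach the points $(x,\theta_j)$. In particular, they are critical points of $G$.

*4. Complex orbits.* By homogeneity, the critical points of $G$ on the sphere are given by $\partial_z\Psi=\bar z$.

The characteristics of Eq. (C1) are $dz/d\tau=-\partial_\zeta\tilde H$ and $d\zeta/d\tau=\partial_z\tilde H$. They carry the manifold $z_r\zeta_r=x_r$ to the graph $\zeta=\partial_z\Psi(\tau,z)$. In the variables $X_r=z_r\zeta_r$ and $e^{2i\theta_r}=z_r\zeta_0/(\zeta_rz_0)$, they become

$$\frac{dX}{d\tau}=-i\,\partial_\theta H_{cl},\qquad\frac{d\theta}{d\tau}=i\,\partial_xH_{cl}.$$

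This is the classical flow at time $i\tau$. The condition $\zeta=\bar z$ says that its final point is real, up to the irrelevant rescaling $(z,\zeta)\to(sz,\zeta/s)$.

The critical points near $(x,\theta_j)$ are thus exactly the real points constructed in Section V; the sign of $i\tau$ is immaterial by complex conjugation. Along such a branch,

$$\frac{dG}{d\tau}=2\operatorname{Re}\partial_\tau\Psi=2\tilde H(z,\bar z)=2E_j(\tau),$$

and $G=0$ at $\tau=0$. Together with Eq. (C2), this proves Eq. (31). ∎
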